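\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}
\swapnumbers
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\let\le\leqslant
\let\ge\geqslant
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\cl{cl}
\newcommand*\scal[2]{\langle #1\mid #2\rangle}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\EE{\mathbb{E}}
\newcommand*\eps{\varepsilon}

\begin{document}

\title{Layers of lattices without dense sublattices:\\
a sharp reverse Minkowski theorem at bounded radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a Euclidean lattice of rank $n$ all of whose sublattices have determinant at least~$1$. The reverse Minkowski theorem of Regev and Stephens-Davidowitz bounds the number of its vectors of norm (squared length) at most $R$ by $n^{O(R\log n)}$.

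We find the true order of growth for every fixed $R$: the number is $O(n^{\lfloor R\rfloor})$. When $R=k$ is an integer we also find the constant: the maximum is asymptotic to $(2n)^k/k!$, the count for $\ZZ^n$. Both results are new even for integral lattices, for which the known bound had order $n^{2k-1}$.

The method also shows that a lattice whose minimal layer is a spherical $4$-design has Hermite invariant at least a constant times $\log n$.
\end{abstract}

For a Euclidean lattice $\Lambda$ of rank $n$ and for $1\le m\le n$, put
\begin{equation*}
 d_m(\Lambda)=\min\{\det M\mid \text{$M$ is a sublattice of $\Lambda$ of rank $m$}\}.
\end{equation*}
On lattices of determinant $1$, $d_1$ is the \emph{Hermite function} and $d_m$ is a \emph{Rankin function}. Their local maxima are governed by perfection and eutaxy (Voronoi, 1908 \cite{Vor}; Coulangeon, 1996 \cite{Cou}). They can often be recognized from designs carried by the \emph{layers}, that is the sets of lattice vectors of a given norm (Venkov \cite{Ven}). Pache (2008) \cite{Pac} has put these criteria, and their analogues for the Epstein zeta function, in a common frame. All of them are local. Here we study a global extremal problem about the same objects: how large can the layers be when the numbers $d_m(\Lambda)$ are bounded from below?

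Call $\Lambda$ \emph{thick} when $d_m(\Lambda)\ge1$ for every $m$. Integral lattices are thick, and so are semistable lattices of determinant~$1$. Let $\sigma(n,R)$ be the largest number of points that a thick lattice of rank at most $n$ can have in a closed ball of square radius $R$, with arbitrary centre.

By Minkowski's theorem, a sublattice of small determinant produces many short vectors. Dadush conjectured that there is essentially no other way to produce them (see \cite{DR}). This was proved by Regev and Stephens-Davidowitz \cite{RS}: a thick lattice satisfies
\begin{equation}\label{eqRS}
 \sum_{x\in\Lambda}e^{-\pi t^2\scal xx}\le\frac32,\qquad t=10(\log n+2).
\end{equation}
Hence it has at most $n^{O(R\log n)}$ vectors of norm at most $R$. The lattice $\ZZ^n$ has only about $n^{\lfloor R\rfloor}$ such vectors, and the main question left open in \cite{RS} is whether $\ZZ^n$ is the extremal case, in particular whether it maximizes the sum in~\eqref{eqRS}. The corresponding statement for the Epstein zeta function is a theorem of Eisenberg, Regev and Stephens-Davidowitz \cite{ERS}, but it yields no polynomial bound on layers. For the Gaussian sum, a purely local argument is obstructed by the existence of local maxima \cite{HMTVZ}.

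More is known for integral lattices, where scalar products between short vectors take few values. Their layer of norm $k$ has at most $2\binom{n+2k-2}{2k-1}$ elements \cite{RSint}, and Kominers \cite{Kom} has studied the cases of equality by means of tight designs. The exponent of $n$ in this bound is $2k-1$, whereas it is $k$ for $\ZZ^n$.

\medskip

We settle the problem at every bounded radius. For each real $R\ge0$ and each integer $k\ge1$, we prove
\begin{equation}\label{eqMain}
 \sigma(n,R)\le C(R)\,n^{\lfloor R\rfloor},
 \qquad
 \sigma(n,k)=\bigl(1+o(1)\bigr)\frac{(2n)^k}{k!}\quad(n\to\infty).
\end{equation}
Thus $\ZZ^n$ has the largest possible order of growth at every radius, and is asymptotically extremal on each of its own layers. The term $o(1)$ cannot be dropped, since $\mathbf E_8$ has more vectors of norm at most $2$ than $\ZZ^8$. The sections are arranged as follows.
\begin{itemize}
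 \item Section~\ref{sThick} introduces a closure operation which keeps quotients of thick lattices almost thick.
 \item Section~\ref{sWalk} bounds the determinant of a lattice through the entropy of a random walk. As a first application, we bound from below the Hermite invariant of the lattices satisfying Venkov's criterion (Theorem~\ref{thmDesign}).
 \item Section~\ref{sConc} contains the central step (Theorem~\ref{thmConc}): in any family of short vectors of a thick lattice, a proportion at least $c/n$ has a component of length almost $1$ along a common direction, as happens in $\ZZ^n$ along an axis.
 \item Section~\ref{sOrder} deduces the first half of \eqref{eqMain} (Theorem~\ref{thmOrder}).
 \item Section~\ref{sConst} proves the second half (Theorem~\ref{thmConst}) and gives consequences.
\end{itemize}

Several tools are borrowed. The closure is a variant of the canonical filtration of Stuhler \cite{Stu} and Grayson \cite{Gra}, which is also basic in \cite{RS}. Lemma~\ref{lemCentre} uses Maurey's sampling argument \cite{Pis}. The entropy estimate imitates successive decoding on a multiple-access channel \cite{CT}. Passing to the quotient by random vectors is akin to the conditioning used in correlation rounding \cite{RT}. We use neither \eqref{eqRS} nor the convex geometry behind it.

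Our constants $C(R)$ grow very quickly. We therefore do not improve \eqref{eqRS} for radii that grow appreciably with $n$, and we do not prove that $\ZZ^n$ maximizes the Gaussian sum. Conversely, that statement would give, by the usual termwise estimate, only a bound of order $n^R$, and at $R=k$ the constant $(2e/k)^k$ in place of $2^k/k!$.

\section{Thick lattices}\label{sThick}

This section fixes the notation and gives two ways of passing to a quotient with little loss of thickness.

\subsection{Conventions and definition}

The \emph{norm} of a vector is $N(x)=\scal xx$. A \emph{ball of square radius} $r$ is a set $\{x\mid N(x-z)\le r\}$; it is empty if $r<0$. Determinants of lattices are Gram determinants, and $\det\{0\}=1$.

A sublattice $F\subseteq\Lambda$ is \emph{primitive} when $F=\Lambda\cap\RR F$. We then identify $\Lambda/F$ with the orthogonal projection of $\Lambda$ on $F^\perp$, and call the projection of a vector its \emph{image}. We have $\det\Lambda=\det F\cdot\det(\Lambda/F)$.

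\begin{Definition}
Let $\theta>0$. A lattice is \emph{$\theta$-thick} when $\det M\ge\theta^{\rk M}$ for all its sublattices $M$. It is \emph{thick} when it is $1$-thick.
\end{Definition}

Sublattices of a $\theta$-thick lattice are $\theta$-thick, and its nonzero vectors have norm at least $\theta$. Multiplying it by $\theta^{-1/2}$ makes it thick; we call this \emph{rescaling}. A comparison of volumes gives:

\begin{Lemma}\label{lemPacking}
A $\theta$-thick lattice of rank at most $b$ has at most $(1+2\sqrt{R/\theta})^b$ points in a ball of square radius $R$.
\end{Lemma}

\subsection{Closure}

Let $\Lambda$ be $\theta$-thick and let $0<\tau<\theta$. For a sublattice $M$, set
\begin{equation*}
 w(M)=\log\det M-\rk M\cdot\log\tau .
\end{equation*}

\begin{Lemma}\label{lemClosure}
Let $A\subseteq\Lambda$. Among the sublattices containing $A$, there is a largest one at which $w$ is minimal. Denote it by $\cl_\tau(A)$. Then:
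\begin{enumerate}[(i)]
 \item $\cl_\tau(A)$ is primitive and $\Lambda/\cl_\tau(A)$ is $\tau$-thick;
 \item $A\subseteq A'$ implies $\cl_\tau(A)\subseteq\cl_\tau(A')$;
 \item $\log(\theta/\tau)\,\rk\cl_\tau(A)\le w(\cl_\tau(A))\le w(M)$ for every sublattice $M\supseteq A$;
 \item if $A$ consists of $j$ vectors of norm at most $R$, with $R\ge\tau$, then
 \[\rk\cl_\tau(A)\le j\,\frac{\log(R/\tau)}{\log(\theta/\tau)}.\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Only finitely many sublattices have determinant below a given bound, so minimizers exist. The classical inequality $\det(M+M')\det(M\cap M')\le\det M\det M'$ (see \cite{Stu,Gra}) gives
\begin{equation*}
 w(M+M')+w(M\cap M')\le w(M)+w(M').
\end{equation*}
Let $F$ be a minimizer for $A$, and $F'$ a minimizer for some $A'\supseteq A$. Then $w(F\cap F')\ge w(F)$, so $F+F'$ is a minimizer for $A'$. This proves the existence of a largest minimizer (take $A'=A$), and also~(ii).

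A minimizer $F$ is primitive, since otherwise $\Lambda\cap\RR F$ would have a smaller determinant. If $\bar M\subseteq\Lambda/F$ has preimage $M$, then $w(\bar M)=w(M)-w(F)\ge0$. This proves~(i). Claim (iii) follows from $\theta$-thickness. For (iv), take $M=\Lambda\cap\RR A$, whose determinant is at most $R^{\rk M}$ by Hadamard's inequality.
\end{proof}

\subsection{Change of centre}

After passing to the quotient by a sublattice of bounded rank, any ball may be treated as centred at a lattice point.

\begin{Lemma}\label{lemCentre}
Let $R\ge1$ and $0<\eps\le1/2$. There is $b=b(R,\eps)$ with the following property. Let $\Lambda$ be thick, and let $X\subseteq\Lambda$ be a nonempty set contained in a ball of square radius $r\le R$. Then there are $x_0\in X$, a primitive sublattice $F$ of rank at most $b$, and $z\in x_0+\RR F$, such that $\Lambda/F$ is $(1-\eps)$-thick and
\begin{equation*}
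 N(x-z)\le r+\eps,\qquad\forall x\in X.
\end{equation*}
\end{Lemma}

\begin{proof}
The centre $z_0$ of the smallest ball containing $X$ lies in the convex hull of $X$, so it is the mean of a random element of $X$. The average $z$ of $T$ independent copies of that element satisfies $\EE N(z-z_0)\le R/T$. Fix an outcome $x_0,\dots,x_{T-1}$ with $N(z-z_0)\le R/T$. Then $N(x-z)\le r+3R/\sqrt T$ for all $x\in X$. Choose $T=\lceil(3R/\eps)^2\rceil$ and $F=\cl_{1-\eps}\{x_i-x_0\mid i<T\}$, and apply Lemma~\ref{lemClosure}.
\end{proof}

Note that the image of $x-x_0$ in $\Lambda/F$ is the projection of $x-z$ on $F^\perp$.

\section{Random walks and designs}\label{sWalk}

If the steps of a random walk are rarely correlated, the walk has large entropy. If the steps are also short, the lattice must then have many points in a small ball, and hence a small determinant. We make this quantitative.

\subsection{The entropy inequality}

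\begin{Proposition}\label{propEntropy}
Let $\Lambda\subseteq\RR^n$ be a lattice containing $n$ linearly independent vectors of norm at most $R$. Let $x,x'$ be independent random vectors of $\Lambda$ of norm at most $R$, with the same law, invariant under $x\mapsto-x$. Let $K$ be a bilinear form on $\RR^n$. Then, for all real $\lambda_1,\dots,\lambda_n$,
\begin{equation*}
 \sum_{j=1}^n\Bigl(\lambda_j\,\EE K(x,x)-j\,\EE\bigl[\cosh(\lambda_jK(x,x'))-1\bigr]\Bigr)
 \le\frac n2\log(22R)-\frac12\log\det\Lambda .
\end{equation*}
\end{Proposition}

\begin{proof}
Let $S_j=x_1+\dots+x_j$ be a sum of independent copies of $x$. Write $H$ for Shannon entropy and $D(\cdot\,\|\,\cdot)$ for relative entropy. We have
\begin{equation*}
 H(S_j)-H(S_{j-1})=H(S_j)-H(S_j\mid x_j)=\sum_u\Pr(x=u)\,D(u+S_{j-1}\,\|\,S_j).
\end{equation*}
For every function $f$, Jensen's inequality gives the Donsker--Varadhan bound $D(Y\|Y')\ge\EE f(Y)-\log\EE e^{f(Y')}$. Apply it to $f(y)=\lambda_jK(u,y)$. Since the steps are independent and symmetric, we get
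\begin{equation*}
 D(u+S_{j-1}\,\|\,S_j)\ge\lambda_jK(u,u)-j\log\EE\cosh(\lambda_jK(u,x')).
\end{equation*}
Now use $\log t\le t-1$, average over $u$, and sum over $j$. This shows that the left-hand side of the proposition is at most $H(S_n)$.

Let $U$ be uniform on the Voronoi cell of $\Lambda$ and independent of $S_n$. Rounding along the Gram--Schmidt basis of the $n$ short vectors shows that every point is at square distance at most $nR/4$ from $\Lambda$. Hence $\EE N(S_n+U)\le5nR/4$. The differential entropy of $S_n+U$ equals $H(S_n)+\frac12\log\det\Lambda$. It is at most the entropy of a Gaussian with the same second moment \cite{CT}, hence at most $\frac n2\log(2\pi e\cdot5R/4)$. Finally, $5\pi e/2<22$.
\end{proof}

\subsection{Lattices satisfying Venkov's criterion}

Let $\gamma(\Lambda)=d_1(\Lambda)/(\det\Lambda)^{1/n}$ be the Hermite invariant. It can stay bounded on extreme lattices, as $\gamma(\mathbf A_n)<2$ shows. This cannot happen for lattices which are extreme by virtue of Venkov's criterion.

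\begin{Theorem}\label{thmDesign}
For $n$ large enough, every lattice of rank $n$ whose minimal layer is a spherical $4$-design satisfies $\gamma(\Lambda)\ge\frac1{23}\log n$.
\end{Theorem}

\begin{proof}
Scale $\Lambda$ to have minimum $1$. Take $x$ uniform on the minimal layer, and let $K$ be the scalar product. The design property gives $\EE K(x,x')^2=1/n$ and $\EE K(x,x')^4\le3/n^2$. Moreover $\cosh(\lambda u)-1\le\lambda^2u^2/2+e^\lambda u^4$ for $|u|\le1$ and $\lambda\ge0$.

Put $T=\log(n/\log n)$. Let $\lambda_j=n/j$ for $j\ge n/T$, and $\lambda_j=0$ otherwise. Proposition~\ref{propEntropy} yields
\begin{equation*}
 \frac n2\log\bigl(22\,\gamma(\Lambda)\bigr)\ge\sum_{n/T\le j\le n}\Bigl(\frac n{2j}-\frac{3je^T}{n^2}\Bigr)=\frac n2\log T-o(n).\qedhere
\end{equation*}
\end{proof}

\section{Concentration along a direction}\label{sConc}

We show first that short vectors of a thick lattice have a common component of some fixed small length. We then raise this length to almost $1$. Throughout this section, $\mu$ is a probability measure on the \emph{nonzero} vectors of norm at most $R$ of a lattice $\Lambda$ of rank $n$.

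\subsection{Balanced measures}

We call $\mu$ \emph{balanced} when $\mu(M)\le\rk M/n$ for every sublattice $M$. The support of a balanced measure spans $\RR\Lambda$.

For any $\mu$, choose a nonzero sublattice $\Lambda'$ maximizing $\mu(\Lambda')/\rk\Lambda'$, and let $n'$ be its rank. The measure $\mu$ conditioned on $\Lambda'$ is balanced, and $\mu(\Lambda')\ge n'/n$. A set of conditional measure at least $c/n'$ therefore has $\mu$-measure at least $c/n$. So, in both statements below, \emph{we may assume that $\mu$ is balanced}.

\subsection{A first estimate}

\begin{Proposition}\label{propWeak}
For $R\ge1$, there is $a(R)\in\left]0,1\right]$ such that, if $\Lambda$ is thick, some unit vector $v$ satisfies
\begin{equation*}
 \mu\bigl\{x\bigm||\scal xv|\ge a(R)\bigr\}\ge a(R)/n.
\end{equation*}
\end{Proposition}

\begin{proof}
We may assume $\mu$ balanced and, after symmetrizing it, invariant under $x\mapsto-x$. Let $\Sigma=\EE(xx^{\mathsf T})$, and let $t_1,\dots,t_n$ be the eigenvalues of $n\Sigma$. Thus $\sum t_i\le nR$.

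For independent samples $x_1,\dots,x_n$, expanding the determinant gives
\[
n!\det\Sigma=\EE\det(x_1,\dots,x_n)^2.
\]
As $\mu$ is balanced, the samples are linearly independent with probability at least $\prod_{i<n}(1-i/n)=n!/n^n$. In that case the squared determinant is at least $1$, by thickness. Hence $\prod t_i\ge1$.

Put $P=(\mathrm{id}+n\Sigma)^{-1}$ and $K(x,y)=\scal x{Py}$. Then $|K(x,x')|\le R$ and
\begin{equation*}
 \EE K(x,x')^2=\frac1{n^2}\sum_i\Bigl(\frac{t_i}{1+t_i}\Bigr)^2\le\frac1n,
 \qquad
 \alpha:=\EE K(x,x)=\frac1n\sum_i\frac{t_i}{1+t_i}\le1.
\end{equation*}
Two applications of the arithmetic-geometric mean inequality give $\alpha\ge1/(1+R)$. Define $T=T(R)$ by
\begin{equation*}
 \frac{\log(T/2)}{4(1+R)^2}=\frac12\log(22R)+1 .
\end{equation*}

If $n<T$, Lemma~\ref{lemPacking} provides an atom $x$ of mass at least $(1+2\sqrt R)^{-T}$, and we take $v=x/\sqrt{N(x)}$.

Suppose $n\ge T$, and let $q=\Pr(|K(x,x')|>1/T)$. Since $\cosh u-1\le u^2$ for $|u|\le1$, we have
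\begin{equation*}
 \EE\bigl[\cosh(\lambda K(x,x'))-1\bigr]\le\lambda^2/n+e^{TR}q,\qquad0\le\lambda\le T.
\end{equation*}
Apply Proposition~\ref{propEntropy} with $\lambda_j=\alpha n/(2j)$ for $j\ge n/T$, and $\lambda_j=0$ otherwise. As $\lceil n/T\rceil\le2n/T$, we obtain
\begin{equation*}
 \frac n2\log(22R)\ge\sum_{n/T\le j\le n}\Bigl(\frac{\alpha^2n}{4j}-je^{TR}q\Bigr)
 \ge\frac{\alpha^2n}4\log\frac T2-n^2e^{TR}q .
\end{equation*}
Therefore $q\ge e^{-TR}/n$. So, for some $x'$ in the support of $\mu$, the set $\{x\mid|\scal x{Px'}|>1/T\}$ has measure at least $e^{-TR}/n$. Since $N(Px')\le R$, the unit vector along $Px'$ is suitable.
\end{proof}

\subsection{The sharp estimate}

\begin{Theorem}[Concentration]\label{thmConc}
For $R\ge1$ and $0<\eps\le1/2$, there is $c=c(R,\eps)>0$ such that, if $\Lambda$ is thick, some unit vector $v$ satisfies
\begin{equation*}
 \mu\bigl\{x\bigm|\scal xv^2\ge1-\eps\bigr\}\ge c/n.
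\end{equation*}
\end{Theorem}

The idea is to pass to the quotient by a small proportion of the directions found above. This shortens a positive proportion of the vectors by a fixed amount, and costs little thickness. Vectors cannot be shortened indefinitely, so eventually many of them have the same nonzero image. That image is the required direction.

\begin{proof}
Put
\begin{equation*}
 a=\frac{a(2R)}2,\qquad h=\frac{a^3}{8R},\qquad g=\frac{a^4}{4R},\qquad\ell=\lceil R/g\rceil.
\end{equation*}
These numbers depend only on $R$. After rescaling, Proposition~\ref{propWeak} holds with the constant $a$ in every $\frac12$-thick lattice. Let $\theta_l=1-\eps+l\eps/\ell$ for $0\le l\le\ell$. We prove by induction on $l$ the following statement, which is the theorem when $l=\ell$.

\smallskip\noindent
\emph{There is $c_l>0$ such that the conclusion holds with $c=c_l$ whenever $\Lambda$ is $\theta_l$-thick and $\mu$ is carried by vectors of norm at most $\min(R,lg)$.}

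\smallskip
For $l=0$ there is no such measure. Let $l\ge1$, write $\theta=\theta_l$ and $\tau=\theta_{l-1}$, and assume $\mu$ balanced. Put
\begin{equation*}
 \kappa=\frac{\log(2R)}{\log(\theta/\tau)}\ge1,\qquad
 \delta=\frac h{12\kappa},\qquad
 B=(1+2\sqrt{2R})^{12\kappa}.
\end{equation*}
If $n<2/\delta$, Lemma~\ref{lemPacking} provides an atom of mass bounded from below, and its direction is suitable. So let $n\ge2/\delta$.

If $F$ is primitive with $\tau$-thick quotient, and if $u\in\Lambda/F$ is nonzero, then every $x$ with image $u$ has a component of norm $N(u)\ge\tau\ge1-\eps$ along $u$. Hence we may also assume that
\begin{equation}\label{eqFibre}
 \mu\{x\mid\text{$x$ has image $u$}\}\le\frac h{6Bn}\qquad\text{for all such $F$ and $u$.}
\end{equation}

(a) \emph{There are positive measures $\mu_1,\dots,\mu_n$, each of mass $h/n$, with $\sum\mu_i\le\mu$, and vectors $y_1,\dots,y_n\in\Lambda$ of norm at most $R$, such that $\scal x{y_i}\ge a^2/2$ on the support of $\mu_i$.}

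We construct them one after the other. At each stage the remaining measure $\nu$ has mass at least $1-h\ge1/2$. By Proposition~\ref{propWeak}, it gives mass at least $a/(4n)$ to a half-space $\{x\mid\scal xv\ge a\}$, with $v$ a unit vector. Let $x,x'$ be independent samples of $\nu$ conditioned on this half-space. Then $\EE\scal x{x'}=N(\EE x)\ge a^2$, so some value $y$ of $x'$ satisfies $\EE\scal xy\ge a^2$. As $\scal xy\le R$, we have $\scal xy\ge a^2/2$ with probability at least $a^2/(2R)$. Thus $\nu\{x\mid\scal xy\ge a^2/2\}\ge h/n$, and the next measure can be extracted from $\nu$.

(b) \emph{There is a set $I$ of at least $\delta n/4$ indices such that $F=\cl_\tau\{y_i\mid i\in I\}$ satisfies $\sum_{i\in I}\mu_i(F)\le|I|\,h/(2n)$.}

Let $i_1,\dots,i_n$ be a uniformly random ordering of the indices, and let $F_j=\cl_\tau\{y_{i_1},\dots,y_{i_j}\}$. By Lemma~\ref{lemClosure}, these sublattices increase with $j$, and $\rk F_j\le\kappa j$. Put $J=\lfloor\delta n\rfloor$. We can then fix $j$ with $J/2<j\le J$ and
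\begin{equation*}
 \EE(\rk F_j-\rk F_{j-1})\le2\kappa .
\end{equation*}
We bound $\EE\mu_{i_j}(F_j)$ by three contributions.
\begin{itemize}
 \item Since $\mu$ is balanced, $\mu(F_{j-1})\le\kappa\delta$. Given $i_1,\dots,i_{j-1}$, the index $i_j$ is uniform among at least $n/2$ values. So $\EE\mu_{i_j}(F_{j-1})\le2\kappa\delta/n=h/(6n)$.
 \item The event $\rk F_j-\rk F_{j-1}>12\kappa$ has probability at most $1/6$, so it contributes at most $h/(6n)$.
 \item Outside this event, $F_j/F_{j-1}$ is $\tau$-thick of rank at most $12\kappa$, so it has at most $B$ vectors of norm at most $R$. By \eqref{eqFibre}, $\mu(F_j\setminus F_{j-1})\le h/(6n)$.
\end{itemize}
Hence $\EE\mu_{i_j}(F_j)\le h/(2n)$. Now $F_j$ depends only on the set $I=\{i_1,\dots,i_j\}$ and not on its order. So the same bound holds for $\EE\mu_{i_t}(F_j)$, for every $t\le j$. Summing over $t$ and choosing an outcome proves~(b).

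(c) Let $\mu'$ be the restriction of $\sum_{i\in I}\mu_i$ to $\Lambda\setminus F$. Its mass is at least $\delta h/8$. A vector $x$ in its support satisfies $\scal x{y_i}\ge a^2/2$ for some $y_i\in F$, so its component in $\RR F$ has norm at least $g$. Its image in the $\tau$-thick lattice $\Lambda/F$ is therefore nonzero and of norm at most $\min(R,(l-1)g)$.

Apply the induction hypothesis to the normalized image of $\mu'$. We get a unit vector $v\in F^\perp$. As $x$ and its image have the same scalar product with $v$, we conclude that
\begin{equation*}
 \mu\{x\mid\scal xv^2\ge1-\eps\}\ge\frac{\delta h}8\cdot\frac{c_{l-1}}n .\qedhere
\end{equation*}
\end{proof}

\section{The order of growth}\label{sOrder}

Concentration allows us to lower the square radius of a set by almost $1$, at the price of a factor $O(n)$ in its cardinality.

\begin{Proposition}[Descent]\label{propDescent}
For $R\ge1$ and $0<\eps\le1/2$, there is $C\ge1$ with the following property. Let $\Lambda$ be thick of rank at most $n$. Let $X\subseteq\Lambda$ lie in a ball of square radius $r\le R$, and suppose $|X|\ge C$. Then at least $|X|/(Cn)$ points of $X$ lie in a ball of square radius $r-1+\eps$.
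\end{Proposition}

\begin{proof}
Let $x_0$, $F$, $z$ be given by Lemma~\ref{lemCentre} with $\eps'=\eps/3$. By Lemma~\ref{lemPacking}, a bounded number of points of $X$ lie in $x_0+F$. If $C$ is large, the image of $x-x_0$ in $\Lambda/F$ is therefore nonzero for at least half of the points $x\in X$. These images have norm at most $R+1$.

Apply Theorem~\ref{thmConc}, with parameters $2R+2$ and $\eps'$, to the rescaled lattice $\Lambda/F$ and to the image of the uniform measure on these points. Changing the sign of $v$ if necessary, we get a unit vector $v\in F^\perp$ such that
\begin{equation*}
 \scal{x-z}v\ge s:=1-\eps'
\end{equation*}
for at least $c|X|/(4n)$ points $x\in X$. For these points,
\begin{equation*}
 N(x-z-sv)\le N(x-z)-s^2\le r+\eps'-(1-2\eps')=r-1+\eps.\qedhere
\end{equation*}
\end{proof}

\begin{Theorem}\label{thmOrder}
For every $R\ge0$, there is a constant $C(R)$ such that
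\begin{equation*}
 \sigma(n,R)\le C(R)\,n^{\lfloor R\rfloor},\qquad\forall n\ge1.
\end{equation*}
\end{Theorem}

\begin{proof}
Let $k=\lfloor R\rfloor$, and choose $\eps\in\left]0,1/2\right]$ with $(k+1)(1-\eps)>R$. Let $C$ be the constant of Proposition~\ref{propDescent} for $\max(R,1)$ and $\eps$. If a ball of square radius $R$ contained at least $C(Cn)^k$ lattice points, we could apply the proposition $k+1$ times. We would obtain a nonempty set in a ball of negative square radius, which is absurd.
\end{proof}

The exponent is optimal, because $\ZZ^n$ has $2^k\binom nk$ vectors with $k$ coordinates $\pm1$ and the others zero.

\section{The sharp constant}\label{sConst}

We treat the radius $1$ directly. For larger radii, we cut the lattice into almost thick blocks of small rank. In most short vectors, each block then contributes a component of norm close to $0$ or $1$.

\subsection{Radius close to one}

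\begin{Lemma}\label{lemOne}
For every $\eps>0$, there are $\delta>0$ and $C$ such that $\sigma(n,1+\delta)\le(2+\eps)n+C$ for all $n$.
\end{Lemma}

\begin{proof}
Let $\eta>0$ be small, and let $\Lambda$ be thick of rank at most $n$. We first count the set $Y$ of nonzero vectors of norm at most $1+\eta^2$.

Put $\tau=e^{-\eta}$ and $F_0=\{0\}$. As long as there is $y\in Y\setminus F_{i-1}$, let $F_i=\cl_\tau(F_{i-1}\cup\{y\})$. This stops after $m\le n$ steps. We have
\[
w(F_i)\le w(F_{i-1}+\ZZ y)\le w(F_{i-1})+\eta+\eta^2,
\]
so $\rk F_m\le(1+\eta)m$ by Lemma~\ref{lemClosure}(iii). The lattices $F_i/F_{i-1}$ are $\tau$-thick, and their ranks $r_i\ge1$ satisfy $\sum(r_i-1)\le\eta n$.

A vector of $Y\cap(F_i\setminus F_{i-1})$ has an image of norm at least $\tau$ in $F_i/F_{i-1}$. Its component in $\RR F_{i-1}$ therefore has norm at most $2\eta$. Two such vectors with the same image differ by a vector of norm at most $8\eta<1$, so they are equal.

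If $r_i=1$, there are at most two images. If $r_i\ge2$, there are at most $C(3/2)\,r_i\le2C(3/2)(r_i-1)$ images, by Theorem~\ref{thmOrder}. Hence
\[
|Y|\le2n+2C(3/2)\eta n\le(2+\eps)n
\]
for $\eta$ small enough.

Now let $X\subseteq\Lambda$ lie in any ball of square radius $1+\delta$, where $\delta<1/12$ and $(1+2\delta)/(1-\delta)\le1+\eta^2$. Apply Lemma~\ref{lemCentre} with $\delta$ in place of $\eps$. A bounded number of points of $X$ lie in $x_0+F$. For the others, the image of $x-x_0$ has norm between $1-\delta$ and $1+2\delta$, so the component of $x-z$ in $\RR F$ has norm at most $3\delta$. As before, these images are distinct. The first part, applied to the rescaled lattice $\Lambda/F$, bounds their number by $(2+\eps)n$.
\end{proof}

\subsection{Cutting a lattice into blocks}

\begin{Lemma}\label{lemSimplex}
Let $p_0,\dots,p_t$, with $t\ge1$, be affinely independent points in a ball of square radius $\rho$. The lattice $M$ generated by the $p_i-p_0$ satisfies $\det M\le4t\rho^t$.
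\end{Lemma}

\begin{proof}
Let $z$ be the centre of the ball, and append to each vector $p_i-z$ a coordinate equal to $\sqrt{\rho/t}$. The Gram determinant of the resulting $t+1$ vectors is at least $(\rho/t)\det M$. By Hadamard's inequality, it is at most $\rho^{t+1}(1+1/t)^{t+1}\le4\rho^{t+1}$.
\end{proof}

\begin{Proposition}\label{propBlocks}
Let $k\ge1$, $0<\eps<1$ and $0<\eta\le1/(20k)$. There are $\eta_0>0$, $m_0$ and $n_0$ with the following property. For $n\ge n_0$, every thick lattice $\Lambda$ of rank at most $n$ has a chain of primitive sublattices $\{0\}=F_0\subset F_1\subset\dots\subset F_m$, with $m\le m_0$, such that, for some $\eta_*\in[\eta_0,\eta]$:
\begin{enumerate}[(i)]
 \item $\rk(F_i/F_{i-1})\le\eps n$ for $1\le i\le m$;
 \item $\Lambda/F_i$ is $e^{-\eta_*}$-thick for $0\le i\le m$;
 \item for $1\le j\le k$, no ball of square radius $j+(2k+1)\eta_*$ contains more than $\eps n^j$ points of $\Lambda/F_m$.
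\end{enumerate}
\end{Proposition}

\begin{proof}
Put $D=(4k+3)/\eps$ and $\eta_0=\eta e^{-D}$. We construct the $F_i$ together with increasing numbers $\eta_i\le\eta$ such that $\Lambda/F_i$ is $e^{-\eta_i}$-thick. We stop, and put $m=i$ and $\eta_*=\eta_i$, as soon as (iii) holds.

Suppose that (iii) fails at stage $i$ for some $j$. Apply Proposition~\ref{propDescent} $j-1$ times in the rescaled lattice $\Lambda/F_i$, with parameters $k+1$ and $\eta_0$. This is possible for $n$ large. In the original scale, each application lowers the square radius by $e^{-\eta_i}(1-\eta_0)\ge1-2\eta_i$. We obtain at least $cn$ points of $\Lambda/F_i$ in a ball of square radius $\rho=1+4k\eta_i$, where $c>0$ depends only on $k,\eps,\eta$.

Since $\rho e^{\eta_i}\le3/2$, Theorem~\ref{thmOrder} shows that their affine span has dimension at least $cn/C(3/2)$. Let
\[
c'=\min\bigl(c/C(3/2),\,1/D\bigr),\qquad t=\lfloor c'n\rfloor.
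\]
By Lemma~\ref{lemSimplex}, $\Lambda/F_i$ has a sublattice $M$ of rank $t$ with $\det M\le4t\rho^t$.

Put $\eta_{i+1}=(1+Dt/n)\eta_i\le2\eta_i$. Let $F_{i+1}/F_i$ be the closure of $M$ in $\Lambda/F_i$ for $\tau=e^{-\eta_{i+1}}$. For $n$ large we have $\log(4t)\le\eta_0t$, so
\begin{equation*}
 w(M)\le\log(4t)+4k\eta_it+\eta_{i+1}t\le(4k+3)\eta_it .
\end{equation*}
By Lemma~\ref{lemClosure}, the quotient $\Lambda/F_{i+1}$ is $e^{-\eta_{i+1}}$-thick, and
\begin{equation*}
 t\le\rk(F_{i+1}/F_i)\le\frac{(4k+3)\eta_it}{\eta_{i+1}-\eta_i}=\eps n .
\end{equation*}
There are thus at most $n/t\le2/c'$ steps. Throughout, $\eta_i\le\eta_0(1+Dt/n)^{n/t}\le\eta$, as required.
\end{proof}

\subsection{Asymptotic extremality of $\ZZ^n$}

\begin{Theorem}\label{thmConst}
Let $k\ge1$ be an integer and let $\eps'>0$. There is $\delta>0$ such that, for $n$ large enough,
\begin{equation*}
 2^k\binom nk\le\sigma(n,k)\le\sigma(n,k+\delta)\le(1+\eps')\,\frac{(2n)^k}{k!}.
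\end{equation*}
\end{Theorem}

\begin{proof}
The lower bound comes from $\ZZ^n$. For the upper bound, let $0<\eps<1$. Choose $\eta\le1/(20k)$ so small that Lemma~\ref{lemOne} applies, for this $\eps$, to the square radius $(1+(2k+1)\eta)e^\eta$. Apply Proposition~\ref{propBlocks} to a thick lattice $\Lambda$ of rank at most $n$, and put $\delta=\eta_0$. Below, the constants implied by $O(\cdot)$ depend on $k$ and $\eps$, whereas $C_1$ and $C_2$ depend only on~$k$.

Let $F_{m+1}=\Lambda$. The blocks $Q_i=F_i/F_{i-1}$, for $1\le i\le m+1$, are $e^{-\eta_*}$-thick. Denote their ranks by $n_i$. The space $\RR\Lambda$ is the orthogonal sum of the spaces $\RR Q_i$.

We count the $x\in\Lambda$ with $N(x-z)\le k+\delta$, where we may assume $z\in\RR\Lambda$. Write $x-z=\sum x_i$ with $x_i\in\RR Q_i$. Once $x_{i+1},\dots,x_{m+1}$ are fixed, $x_i$ lies in a fixed translate of $Q_i$. So we may count by choosing the components from the last to the first.

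Put $s=1-2\eta_*$, and define the \emph{type} of $x$ as the sequence of integers $j_i=\lfloor N(x_i)/s\rfloor$. Since $(k+1)s>k+\delta$, we have $\sum j_i\le k$. The number of types is $O(1)$.

(a) \emph{Types with $\sum j_i<k$.} We have $N(x_i)<(j_i+1)s$ and $se^{\eta_*}\le e^{-\eta_0}$. Theorem~\ref{thmOrder}, applied to the rescaled block with square radius $(j_i+1)e^{-\eta_0}$, leaves $O(n^{j_i})$ choices for $x_i$. These types contribute $O(n^{k-1})$ points.

(b) \emph{Types with $\sum j_i=k$.} Here
\begin{equation*}
 N(x_i)\le k+\delta-(k-j_i)s\le j_i+(2k+1)\eta_* .
\end{equation*}
The number of choices for $x_i$ is then at most:
\begin{itemize}
 \item $1$ if $j_i=0$, because $4(2k+1)\eta_*<e^{-\eta_*}$;
 \item $(2+\eps)n_i+O(1)$ if $j_i=1$ and $i\le m$, by Lemma~\ref{lemOne};
 \item $C_1n_i^{j_i}$ if $j_i\ge2$ and $i\le m$, by Theorem~\ref{thmOrder} with square radius $j_i+1/2$;
 \item $\eps n^{j_i}$ if $j_i\ge1$ and $i=m+1$, by Proposition~\ref{propBlocks}(iii).
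\end{itemize}
Consider the types with $j_{m+1}=0$ and all $j_i\le1$. They contribute at most the $k$th elementary symmetric function of the numbers $(2+\eps)n_i+O(1)$. This is at most $((2+\eps)n+O(1))^k/k!$.

Every other type involves a factor of the third or fourth kind. Summed over $i\le m$, the bounds of the second kind total at most $4n$ for large $n$. Those of the third kind with exponent $j$ total at most $C_1\eps n^j$, because $n_i\le\eps n$. Group the types according to the sequence of their nonzero entries, which is a composition of $k$, and according to whether $j_{m+1}=0$. There are at most $2^k$ groups, and each contributes at most $(4+C_1)^k\eps n^k$. So these types contribute at most $C_2\eps n^k$.

Altogether,
\begin{equation*}
 \sigma(n,k+\delta)\le\frac{(2+\eps)^kn^k}{k!}+C_2\,\eps n^k+O(n^{k-1}),
\end{equation*}
and it remains to choose $\eps$ small in terms of $k$ and $\eps'$.
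\end{proof}

\subsection{Consequences}

Sublattices of an integral lattice have positive integral determinants. Theorem~\ref{thmConst} therefore closes the gap between the exponents $k$ and $2k-1$ mentioned in the introduction, and also gives the leading constant.

\begin{Corollary}
For fixed $k\ge1$, the largest cardinality of the layer of norm $k$ in an integral lattice of rank $n$ is $(1+o(1))(2n)^k/k!$ as $n\to\infty$.
\end{Corollary}

A lattice is \emph{semistable} when it becomes thick after scaling to determinant $1$. In that scale, its minimal vectors have norm $\gamma(\Lambda)$. Theorem~\ref{thmOrder} thus bounds the Hermite invariant from below in terms of the kissing number.

\begin{Corollary}
Let $k\ge0$ be an integer. Let $(\Lambda_i)$ be a sequence of semistable lattices of ranks $n_i$, with $s_i$ minimal vectors. If $s_i/n_i^k\to\infty$, then $\liminf\gamma(\Lambda_i)\ge k+1$.
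\end{Corollary}

\raggedright
\end{document}
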